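\documentclass[preprint]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\biboptions{sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]

\newcommand{\btw}{\mathsf{btw}}
\newcommand{\odd}{\mathsf{odd}}
\newcommand{\src}{\mathsf{source}}
\newcommand{\snk}{\mathsf{sink}}
\newcommand{\FPT}{\textsf{FPT}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\PC}{\textsc{Partial $2$-Coloring}}

\begin{document}

\begin{frontmatter}

\title{Bipartite tree decompositions via minimum cuts and matchings}
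\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Jaffke, Morelle, Sau, and Thilikos proved that \textsc{$K_t$-Subgraph-Cover}, \textsc{Weighted Independent Set}, \textsc{Odd Cycle Transversal}, and \textsc{Maximum Weighted Cut} are fixed-parameter tractable with respect to bipartite treewidth ($\btw$). We give a short proof of this theorem that treats the four problems at once. All of them are special cases of a labeling problem that is preserved when the children of a bag are eliminated, and that is a minimum cut problem on bipartite graphs. The proof matches or improves each of the original running times and allows weights in all four problems. The original proof also imports an announced algorithm that finds the decomposition. We replace it by an elementary one, based on maximum matchings, that achieves width $45\cdot\btw+13$ in time $2^{\Ocal(\btw)}\cdot n^4$.
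\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec-intro}

In a \emph{bipartite tree decomposition} of width $k$, every bag consists of at most $k$ \emph{apex} vertices and a bipartite part of any size, and the bipartite part shares at most one vertex with each neighboring bag. The least possible width for a graph $G$ is its \emph{bipartite treewidth} $\btw(G)$ (see Section~\ref{sec-def}). Such decompositions originate in the work of Demaine, Hajiaghayi, and Kawarabayashi~\cite{DHK} and of Tazari~\cite{Tazari} on graphs with an excluded odd-minor. Their width is small for graphs of small treewidth, and also for graphs with a small odd cycle transversal.

The algorithmic theory of this parameter was developed by Jaffke, Morelle, Sau, and Thilikos~\cite{JMST}. Their main result is that \textsc{$K_t$-Subgraph-Cover}, \textsc{Weighted Vertex Cover/Independent Set}, \textsc{Odd Cycle Transversal}, and \textsc{Maximum Weighted Cut} admit \FPT-algorithms parameterized by $\btw$. The proof sets up a framework of \emph{nice reductions} between boundaried graphs. Each problem then needs a gluing property, a gadget that simulates a child of a bag, a proof that these gadgets form a nice reduction, and an algorithm for a single bag. For \textsc{Maximum Weighted Cut}, the last step rests on the theory of weakly bipartite graphs~\cite{GP,Guenin}. The decomposition itself is supplied by an approximation algorithm announced by Campbell, Gollin, Hendrey, and Wiederrecht~\cite{CGHW}.

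\subparagraph{Our results.}
We give a short proof of the theorem of~\cite{JMST}, in the following slightly stronger form. Throughout, $n$ and $m$ count the vertices and the edges of the input graph.

\begin{theorem}\label{thm-main}
Let $t\geq2$ be fixed. The weighted versions of \textsc{$K_t$-Subgraph-Cover}, \textsc{Vertex Cover/Independent Set}, \textsc{Odd Cycle Transversal}, and \textsc{Maximum Cut} can be solved
\begin{itemize}
\item[(a)] within the times in the last column of Table~\ref{table-results}, given a graph and a bipartite tree decomposition of it of width at most $k$, where $k\geq1$, and
\item[(b)] in time $2^{\Ocal(\btw(G))}\cdot n^4$ on a graph $G$ given without a decomposition.
\end{itemize}
\end{theorem}

\begin{table}[htb]
\centering
\small
\begin{tabular}{|c|c|c|}
\hline
Problem & Running time in~\cite{JMST} & Running time here\\
\hline
\textsc{$K_t$-Subgraph-Cover}$^\dagger$ & $\Ocal(2^k(k^t(n+m)+m^{1+o(1)}))$ & $\Ocal(2^k(k^t(n+m)+m^{1+o(1)}))$\\
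\textsc{Independent Set} & $\Ocal(2^k(k(k+n)+m^{1+o(1)}))$ & $\Ocal(2^k(kn+m^{1+o(1)}))$\\
\textsc{Odd Cycle Transversal}$^\dagger$ & $\Ocal(3^k(m+k^2n)^{1+o(1)})$ & $\Ocal(3^k(kn+m^{1+o(1)}))$\\
\textsc{Maximum Cut} & $\Ocal(2^k(k(k+n)+n^{\Ocal(1)}))$ & $\Ocal(2^k(kn+m^{1+o(1)}))$\\
\hline
\end{tabular}
\caption{Running times on a given decomposition of width at most $k$. The problems marked with $\dagger$ are solved in~\cite{JMST} only without weights.}\label{table-results}
\end{table}

Weights are non-negative integers and arithmetic has unit cost. In both columns, the exponent $1+o(1)$ comes from a flow algorithm and refers to weights polynomial in $n$. For arbitrary weights, our term $m^{1+o(1)}$ may either be multiplied by a polylogarithm of the largest weight or be replaced by $n^3$ (cf.\ Proposition~\ref{prop-cut}).

Part~(a) takes two short lemmas, and its only algorithmic black box is minimum cut. Together with the result of~\cite{CGHW}, used as in~\cite{JMST}, it already gives fixed-parameter tractability. To make the proof independent of that result, we also show how to compute a decomposition of width at most $45\cdot\btw(G)+13$ (Corollary~\ref{cor-approx}), which yields part~(b). We use no result of~\cite{JMST}. Its hardness results and its \textsf{XP}-algorithms for packing problems are separate statements, which we do not revisit.

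\subparagraph{Related results.}
We know the algorithm of~\cite{CGHW} only through its statement in~\cite{JMST}: it runs in time $g(k)\cdot n^4\log n$, and neither $g$ nor the width of the output is specified. Gollin and Wiederrecht~\cite{GW} studied the more restrictive bipartite-blind-treewidth. Jansen, de Kroon, and W\l{}odarczyk~\cite{JKW} gave a single-exponential $5$-approximation for the variant in which the bipartite parts meet no other bag. In the opposite direction, Choi, Gorsky, Kim, McFarland, and Wiederrecht~\cite{CGKMW} introduced the more general odd-cycle-packing-treewidth. They approximate it through a grid theorem, and solve \textsc{Weighted Independent Set} in time $n^{f(k)}$ when it is at most $k$. For constraint satisfaction, treewidth was combined with tractable languages by Ganian, Ramanujan, and Szeider~\cite{GRS}.

\subparagraph{Organization of the paper.}
Section~\ref{sec-overview} explains the ideas and their origins, and Section~\ref{sec-def} fixes the notation. Parts~(a) and~(b) of Theorem~\ref{thm-main} are proved in Sections~\ref{sec-dp} and~\ref{sec-approx}, respectively. Section~\ref{sec-further} contains two questions.

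\section{Overview of our techniques}\label{sec-overview}

\subsection{Dynamic programming}

We keep the starting point of~\cite{JMST}: once the role of the apex vertices of a bag has been guessed, the table of each child depends on at most one undecided vertex. The gadgets of~\cite{JMST} serve to express this function of one vertex within the original problem. We instead pass to a problem in which arbitrary functions of one vertex are part of the input. The table of a child is then just added to the cost of a vertex, and the textbook recurrence of nonserial dynamic programming~\cite{BB} applies.

What has to be checked is that the more general problem is still easy on bipartite graphs. The reason is the same for all four problems: each of them colors some of the vertices with at most two colors and penalizes monochromatic cliques. After the colors are exchanged on one side of the bipartition, each penalty becomes one arc of a cut network. The network is an instance of the standard construction for ordered labels~\cite{Ishikawa,SF}. Exchanging colors is also a known device, used by Reed, Smith, and Vetta~\cite{RSV} and, for labeling problems, by Schlesinger~\cite{Schlesinger}.

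\subsection{Finding a decomposition}

As in~\cite{JKW}, we follow the recursion of Robertson and Seymour~\cite{RS} for approximating treewidth. It gets stuck only at a well-linked set $W$. In that case, two linkages between parts of $W$ reveal $\Ocal(k)$ vertices, many of which lie in the bipartite part of one bag of an unknown optimal decomposition. We guess which ones do, and recover an approximation of that bag from a maximum matching in two copies of the graph. This last step adapts the matching argument that Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV} used to pack and cover odd paths.

\section{Definitions}\label{sec-def}

\subparagraph{Graphs and problems.}
Graphs are finite and simple. For $U\subseteq V(G)$, we write $N(U)$ for the set of vertices outside $U$ that have a neighbor in $U$. Paths may consist of one vertex, and disjoint means vertex-disjoint. We write $\odd(G)$ for the number of components of $G$ with an odd number of vertices.

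The weighted problems \textsc{$K_t$-Subgraph-Cover} and \textsc{Odd Cycle Transversal} ask for a lightest vertex set whose deletion leaves a $K_t$-free graph and a bipartite graph, respectively. \textsc{Vertex Cover} is the case $t=2$ of the former, and \textsc{Independent Set} asks for the complement of its solution. \textsc{Maximum Cut} asks for a partition of $V(G)$ into two sets that maximizes the weight of the edges between them.

\subparagraph{Bipartite treewidth.}
A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $\chi(p)\subseteq V(G)$ for each node $p$, such that each edge of $G$ lies in a bag and the nodes whose bags contain any given vertex form a non-empty subtree. It is \emph{bipartite} if each bag $\chi(p)$ comes with a partition into sets $\alpha(p)$ and $\beta(p)$ such that
\begin{itemize}
\item $G[\beta(p)]$ is bipartite, and
\item $|\beta(p)\cap\chi(q)|\leq1$ for every neighbor $q$ of $p$.
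\end{itemize}
Its \emph{width} is $\max_p|\alpha(p)|$, and $\btw(G)$ is the minimum width. Restricting the bags shows that $\btw$ does not increase in induced subgraphs.

We always root $T$. Let $\delta_p$ be the intersection of $\chi(p)$ with the bag of its parent, with $\delta_p=\emptyset$ at the root, and let $V_p$ be the union of the bags in the subtree of $p$. A non-root node $p$ with $\chi(p)=\delta_p$ can be deleted and its children $q$ attached to its parent; the decomposition stays bipartite because $\delta_q\subseteq\delta_p$. We assume that this is done when the input is read. Every non-root node is then the topmost node of some vertex, so $T$ has at most $n+1$ nodes.

\subparagraph{Cuts and matchings.}
A \emph{cut} in a network is a set of nodes that contains the source and not the sink. Its capacity is the total capacity of the arcs leaving it. Besides Menger's theorem and its augmenting path algorithm, we use the following two results.

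\begin{proposition}[\cite{Chen,Brand,Karzanov}]\label{prop-cut}
In a network with $\nu$ nodes, $\mu$ arcs, and non-negative integer capacities at most $U$, where $U\geq2$, a minimum cut can be computed in time $(\nu+\mu)^{1+o(1)}\log^{\Ocal(1)}U$, and also in time $\Ocal(\nu^3)$.
\end{proposition}

\begin{proposition}[\cite{Edmonds,Gabow}; see {\cite[Chapter 24]{Schrijver}}]\label{prop-matching}
Given a graph $H$, a set $S\subseteq V(H)$ that maximizes $\odd(H\setminus S)-|S|$, that is, a set attaining the Tutte--Berge formula, can be computed in time $\Ocal(|V(H)|^3)$.
\end{proposition}

\section{One dynamic programming algorithm for the four problems}\label{sec-dp}

In this section we prove Theorem~\ref{thm-main}(a). In the next problem, the labels $-1$ and $1$ are the two colors, and $0$ means uncolored.

\begin{center}
\fbox{\begin{minipage}{14cm}
\PC\\
\textbf{Input}:~~A graph $G$, a non-empty set $L\subseteq\{-1,0,1\}$, a \emph{vertex cost} $c_v:L\to\bN$ for each $v\in V(G)$, and a list $\Pi$ of \emph{penalties} $(C,\sigma,a)$, where $C$ is a non-empty clique of $G$, $\sigma\in\{-1,1\}$, and $a\in\bN$.\\
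\textbf{Objective}:~~Find a labeling $x:V(G)\to L$ that minimizes
\[
\sum_{v\in V(G)}c_v(x(v))\;+\sum_{(C,\sigma,a)\in\Pi}a\cdot[\,x(v)=\sigma\text{ for all }v\in C\,].
\]
\end{minipage}}
\end{center}
The bracket equals $1$ if its condition holds and $0$ otherwise. We call the summands \emph{terms}, and we let $\|\Pi\|$ be the sum of $|C|$ over all penalties.

\subsection{Bipartite graphs}

\begin{lemma}\label{lem-cut}
On a bipartite graph, \PC\ reduces in time $\Ocal(n+m+\|\Pi\|)$ to finding a minimum cut in a network with $2n+2$ nodes and at most $3n+2m$ arcs.
\end{lemma}

\begin{proof}
Penalties on single vertices can be added to the vertex costs, so we assume that every penalty is on an edge. We also assume that $L=\{-1,0,1\}$, by giving each missing label a cost larger than the sum of all costs and penalties. Fix a proper coloring $\varepsilon:V(G)\to\{-1,1\}$. For each vertex $v$, create the following path, with the capacities shown:
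\[
\src\xrightarrow{\ c_v(-\varepsilon(v))\ }v'\xrightarrow{\ c_v(0)\ }v''\xrightarrow{\ c_v(\varepsilon(v))\ }\snk.
\]
For each penalty $(\{u,v\},\sigma,a)$, name the ends so that $\varepsilon(u)=\sigma$ and $\varepsilon(v)=-\sigma$, and add an arc $u''\to v'$ of capacity $a$. Merge parallel arcs by adding their capacities.

If a cut contains $v''$ but not $v'$, then adding $v'$ does not increase its capacity, since the only arc out of $v'$ goes to $v''$. So it suffices to consider cuts that meet each pair $\{v',v''\}$ in $\emptyset$, $\{v'\}$, or $\{v',v''\}$. These cuts correspond bijectively to labelings, where $x(v)$ is $-\varepsilon(v)$, $0$, or $\varepsilon(v)$, respectively. Exactly one arc of the path of $v$ leaves such a cut, and its capacity is $c_v(x(v))$. The arc $u''\to v'$ of a penalty leaves the cut if and only if $x(u)=\varepsilon(u)$ and $x(v)=-\varepsilon(v)$, that is, $x(u)=x(v)=\sigma$. Hence the capacity of the cut is the cost of $x$.
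\end{proof}

\subsection{Dynamic programming scheme}

Given a bipartite tree decomposition of width at most $k$, we set $A_p=\alpha(p)\cup\delta_p$ and $B_p=\chi(p)\setminus A_p$. By definition, $|A_p|\leq k+1$ and $B_p\subseteq\beta(p)$. The sets $B_p$ are pairwise disjoint, since $p$ is the topmost node of every vertex in $B_p$.

\begin{lemma}\label{lem-dp}
Given a bipartite tree decomposition of width at most $k$, where $k\geq1$, \PC\ can be solved in time $\Ocal(|L|^k\cdot(kn+\|\Pi\|+(n+m)^{1+o(1)}))$, under the convention on weights of Section~\ref{sec-intro}.
\end{lemma}

\begin{proof}
Each term depends only on the labels of a clique, and every clique lies in a bag. Assign each term to one node whose bag contains its clique; the deepest of the topmost nodes of its vertices is such a node. Let $f_p$ be the sum of the terms assigned to $p$. For $y:\delta_p\to L$, let $\tau_p(y)$ be the minimum, over all labelings of $V_p$ that extend $y$, of the sum of the terms assigned to the subtree of $p$. The only entry at the root is the optimum.

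As $q$ ranges over the children of $p$, the sets $V_q\setminus\delta_q$ partition $V_p\setminus\chi(p)$, and every term that involves a vertex of $V_q\setminus\delta_q$ is assigned to the subtree of $q$. Once $\chi(p)$ is labeled, these sets can therefore be optimized independently:
\begin{equation}\label{eq-dp}
\tau_p(y)=\min_{\substack{x:\chi(p)\to L\\ x|_{\delta_p}=y}}\Big(f_p(x)+\sum_{q\text{ child of }p}\tau_q(x|_{\delta_q})\Big).
\end{equation}

We compute the tables bottom-up. At a node $p$, try each of the at most $|L|^{k+1}$ labelings of $A_p$, and view the expression in parentheses in~\eqref{eq-dp} as a function of the labels of $B_p$.
\begin{itemize}
\item Each table $\tau_q$ becomes a constant or a vertex cost, because $|\delta_q\cap B_p|\leq1$.
\item Each vertex cost becomes a constant or is unchanged.
\item Each penalty $(C,\sigma,a)$ becomes a constant or the penalty $(C\cap B_p,\sigma,a)$.
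\end{itemize}
After adding up the costs at each vertex, we have a constant plus an instance of \PC\ on the bipartite graph $G[B_p]$. We solve it by Lemma~\ref{lem-cut}. Then $\tau_p(y)$ is the least value obtained from a labeling of $A_p$ that extends $y$. An optimal labeling is recovered top-down from the stored minimizers.

For the running time, consider one labeling of $A_p$ at every node $p$. Altogether we read each term once and one entry of each table, which takes time $\Ocal(kn+\|\Pi\|)$. The graphs $G[B_p]$ are disjoint, so the networks have total size $\Ocal(n+m)$. Every table entry is a sum of values of distinct terms, so all capacities are polynomial in $n$ and in the sum of the input costs and penalties. By Proposition~\ref{prop-cut}, the minimum cuts take total time $(n+m)^{1+o(1)}$, or $\Ocal(n^3)$ for arbitrary weights. Multiplying by $|L|^{k+1}\leq3|L|^k$ gives the bound.
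\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Theorem~\ref{thm-main}(a)]
Isolated vertices are trivial to handle, so we assume that $n\leq2m$. Let $w$ be the weight function. For the deletion problems, let $M=w(V(G))+1$. We apply Lemma~\ref{lem-dp} to the following instances, in which all vertex costs not shown are zero.
\begin{center}
\small
\begin{tabular}{|c|c|c|c|}
\hline
Problem & $L$ & Vertex costs & Penalties\\
\hline
\textsc{$K_t$-Subgraph-Cover} & $\{0,1\}$ & $c_v(0)=w(v)$ & $(C,1,M)$ for each $t$-clique $C$\\
\textsc{Vertex Cover} & $\{0,1\}$ & $c_v(0)=w(v)$ & $(e,1,M)$ for each edge $e$\\
\textsc{Odd Cycle Transversal} & $\{-1,0,1\}$ & $c_v(0)=w(v)$ & $(e,\pm1,M)$ for each edge $e$\\
\textsc{Maximum Cut} & $\{-1,1\}$ & & $(e,\pm1,w(e))$ for each edge $e$\\
\hline
\end{tabular}
\end{center}
In the first three rows, the all-zero labeling costs $M-1$, so an optimal labeling pays no penalty. The sets $x^{-1}(0)$ of the labelings $x$ that pay no penalty are exactly the feasible deletion sets, and such a labeling costs $w(x^{-1}(0))$. In the last row, a labeling is a partition into two sides, and its cost is the weight of the uncut edges.

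In the last three rows $\|\Pi\|=\Ocal(m)$. In the first row, every $t$-clique lies in some bag $\chi(p)$. It thus consists of at most $t$ vertices of $A_p$ together with nothing, a vertex, or an edge of $G[B_p]$. Over all nodes this gives $\Ocal(k^t(n+m))$ candidates, and their adjacency tests can be answered together by radix sort. Hence both $\|\Pi\|$ and the time needed to list $\Pi$ are $\Ocal(k^t(n+m))$. The running times of Table~\ref{table-results} follow.
\end{proof}

\subparagraph{Remark.}
The proof of Lemma~\ref{lem-dp} uses bipartiteness only when it calls Lemma~\ref{lem-cut}. Suppose instead that the graphs $G[\beta(p)]$ belong to some hereditary class $\Hcal$, as in the $1$-$\Hcal$-tree decompositions of~\cite{JMST}. The same proof then solves \PC\ with $\Ocal(|L|^k\cdot n)$ calls to an algorithm for graphs in $\Hcal$.

\section{Computing a bipartite tree decomposition}\label{sec-approx}

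In this section we prove Theorem~\ref{thm-main}(b). A \emph{core} of $G$ is a pair $(X,B)$ of disjoint vertex sets such that $G[B]$ is bipartite and every component of $G\setminus(X\cup B)$ has at most one neighbor in $B$. The vertex sets of these components are the \emph{flaps} of the core.

\begin{observation}\label{obs-center}
If $\btw(G)\leq k$ and $\emptyset\neq W\subseteq V(G)$, then $G$ has a core $(X,B)$ with $|X|\leq k$ such that each flap contains at most half of $W$.
\end{observation}

\begin{proof}
In a decomposition of width at most $k$, take a deepest node $p$ with $|V_p\cap W|>|W|/2$. Let $D$ be a component of $G\setminus\chi(p)$. Either $D\subseteq V_q$ and $N(D)\subseteq\delta_q$ for a child $q$ of $p$, or $D\cap V_p=\emptyset$ and $N(D)\subseteq\delta_p$. Hence $(\alpha(p),\beta(p))$ is as required.
\end{proof}

\subsection{Finding a core through given vertices}

\begin{lemma}\label{lem-core}
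There is an algorithm that, given $G$, $k$, and $R\subseteq V(G)$, runs in time $\Ocal(2^{|R|}\cdot n^3)$ and either finds a core $(X',B')$ with $|X'|\leq2k$ and $R\subseteq X'\cup B'$, or correctly reports that there is no core $(X,B)$ with $|X|\leq k$ and $R\subseteq B$.
\end{lemma}

\begin{proof}
Let $H$ consist of two copies of $G$, called \emph{layers}, together with an edge between the two copies of each vertex. We look for a set $S\subseteq V(H)$ that contains a copy of each vertex of $R$ and satisfies
\begin{equation}\label{eq-odd}
\odd(H\setminus S)\geq|S|-2k.
\end{equation}
To find one if it exists, try all $2^{|R|}$ ways to put one copy of each vertex of $R$ into $S$, and choose the rest of $S$ by applying Proposition~\ref{prop-matching} to the remaining graph.

Suppose that there is a core $(X,B)$ with $|X|\leq k$ and $R\subseteq B$, and let $(B_1,B_2)$ be a bipartition of $G[B]$. Let $S$ consist of both copies of $X$ and, for $i=1,2$, the copy of $B_i$ in layer $i$. The surviving copies of the vertices of $B$ are pairwise non-adjacent. So the component of $H\setminus S$ that contains the surviving copy of $v\in B$ consists of this copy and both copies of all flaps adjacent to $v$. This gives $|B|=|S|-2|X|$ odd components, and~\eqref{eq-odd} holds. Thus, if no set $S$ is found, we may report that there is no such core.

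Suppose now that a set $S$ is found. Let $U_j$ be the set of vertices of $G$ with exactly $j$ copies in $S$. For $v\in U_1$, let $K(v)$ be the component of $H\setminus S$ that contains the surviving copy of $v$. Every odd component has this form, since any other component is a union of pairs of copies. Form $B'\subseteq U_1$ by choosing exactly one vertex $v$ for each component of this form, and let $X'=(U_1\cup U_2)\setminus B'$. Then $R\subseteq X'\cup B'$ and
\[
|X'|\leq|S|-|B'|\leq|S|-\odd(H\setminus S)\leq2k.
\]
Color each $v\in B'$ by the layer of its surviving copy. Adjacent vertices $u,v$ of the same color would have $K(u)=K(v)$, so $G[B']$ is bipartite. Finally, let $D$ be a component of $G\setminus(X'\cup B')=G[U_0]$. The two copies of $D$ together are connected in $H\setminus S$, and they lie in $K(v)$ for every neighbor $v\in B'$ of $D$. Hence $D$ has at most one such neighbor, and $(X',B')$ is a core.
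\end{proof}

\subsection{Finding vertices of an unknown core}

A set $W\subseteq V(G)$ is \emph{well-linked} if any two disjoint sets $W',W''\subseteq W$ of equal size are joined by $|W'|$ disjoint paths. From now on we set $h=30k+9$.

\begin{lemma}\label{lem-tripod}
Given $G$, $k$, and a well-linked set $W$ of size $h$, one can find in time $\Ocal(n^3)$ a set $Z$ of $10k+3$ vertices, joined to $W$ by $|Z|$ disjoint paths, with the following property. If $\btw(G)\leq k$, then $G$ has a core $(X,B)$ with $|X|\leq k$ and $|Z\cap B|\geq4k+3$.
\end{lemma}

\begin{proof}
Split $W$ into sets $W_1,W_2,W_3$ of size $10k+3$. Compute a family $\Pcal$ of $10k+3$ disjoint paths from $W_1$ to $W_2$, and another such family $\Qcal$ from $W_3$ to $W_2$. As $\Pcal$ covers $W_2$, we can stop each path of $\Qcal$ at its first vertex on a path of $\Pcal$. Let $Z$ be the set of these vertices, and let $Q_z$ be the shortened path that ends at $z\in Z$.

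Assume that $\btw(G)\leq k$, and let $(X,B)$ be the core given by Observation~\ref{obs-center}. Call a flap \emph{crowded} if it contains at least two vertices of $W$, and let $Y$ be the set of vertices of $W$ in crowded flaps.

\begin{claim}
$|Y|\leq2k$.
\end{claim}

\begin{proof}[Proof of claim]
Let $U$ be a union of crowded flaps with $|W\cap U|\leq h/2$. There are $|W\cap U|$ disjoint paths from $W\cap U$ to $W\setminus U$, and each of them meets $N(U)$. Hence
\[
|W\cap U|\leq|N(U)|\leq k+|W\cap U|/2,
\]
so $|W\cap U|\leq2k$. This applies to each single crowded flap. If it applies to two sets, then it applies to their union, because $4k\leq h/2$. By induction it applies to the union of all crowded flaps.
\end{proof}

For each $z\in Z$ we define a \emph{tripod}, made of three paths starting at $z$, called \emph{legs}. One leg is $Q_z$. For the other two, walk from $z$ along its path of $\Pcal$ in each of the two directions. On meeting another vertex $z'\in Z$, continue along $Q_{z'}$ to $W_3$; if no such vertex is met, stop at the end of the path. The three legs pairwise share only $z$, and they end at three distinct vertices of $W$. Every vertex lies in at most three tripods. Indeed, a vertex of $Q_z$ lies only in the tripods of $z$ and of the next vertex of $Z$ in each direction, and any other vertex lies in at most two.

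Suppose that $z\notin B$ and that its tripod avoids $X$. Then $z$ lies in a flap $D$. A leg that leaves $D$ must contain the only neighbor of $D$ in $B$, so at least two legs stay in $D$. Their ends belong to $Y$. Thus the tripod of every $z\in Z\setminus B$ contains a vertex of $X$ or two vertices of $Y$. It follows that $|Z\setminus B|\leq3|X|+3|Y|/2\leq6k$.
\end{proof}

\subsection{The recursion}

\begin{lemma}\label{lem-split}
There is an algorithm that, given $G$, $k$, and a set $W$ of $h$ vertices, runs in time $2^{\Ocal(k)}\cdot n^3$ and either correctly reports that $\btw(G)>k$, or finds a core $(X,B)$ with $|X|\leq h/2$ such that $|N(D)|<|W\setminus D|$ for every flap $D$.
\end{lemma}

\begin{proof}
Test whether $W$ is well-linked by trying the at most $3^h$ pairs $W',W''$. If it is not, then Menger's theorem gives such a pair and a set $X$ with $|X|<|W'|=|W''|\leq h/2$ that meets all paths between $W'$ and $W''$. Return $(X,\emptyset)$. Each flap $D$ is disjoint from $W'$ or from $W''$, so $|N(D)|\leq|X|<|W\setminus D|$.

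Otherwise, compute $Z$ by Lemma~\ref{lem-tripod}, and apply Lemma~\ref{lem-core} to every $R\subseteq Z$ of size $4k+3$. If no core is found, then $\btw(G)>k$. Else return a core $(X,B)$ found for some $R$, so that $|X|\leq2k$ and $R\subseteq X\cup B$. Each flap $D$ avoids $R$ and satisfies $|N(D)|\leq2k+1$. Of the $4k+3$ disjoint paths from $R$ to $W$, at least $2k+2$ avoid $N(D)$, and hence avoid $D$. Therefore $|W\setminus D|\geq2k+2>|N(D)|$.
\end{proof}

\begin{corollary}\label{cor-approx}
There is an algorithm that, given $G$ and $k$, runs in time $2^{\Ocal(k)}\cdot n^4$ and either correctly reports that $\btw(G)>k$, or outputs a bipartite tree decomposition of $G$ of width at most $45k+13$.
\end{corollary}

\begin{proof}
We describe a recursive procedure that also receives a set $W_0\subsetneq V(G)$ with $|W_0|<h$, initially empty. The decomposition it returns has at most $|V(G)\setminus W_0|$ nodes, and its root $r$ satisfies $W_0\subseteq\alpha(r)$.

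If $|V(G)|\leq h$, return a single node with $\alpha(r)=V(G)$. Otherwise, extend $W_0$ to a set $W$ of size $h$ and apply Lemma~\ref{lem-split}. All calls are on induced subgraphs, so a report that the bipartite treewidth exceeds $k$ is valid for the original graph. If we obtain a core $(X,B)$, set $\alpha(r)=W\cup X$ and $\beta(r)=B\setminus W$. Note that $|\alpha(r)|\leq\lfloor3h/2\rfloor=45k+13$. For each flap $D\not\subseteq W$, recurse on $G_D=G[D\cup N(D)]$ with the set
\[
W_D=N(D)\cup(W\cap D),
\]
and make the resulting root $r_D$ a child of $r$.

These calls are legal, since $|W_D|<|W\setminus D|+|W\cap D|=h$ and $V(G_D)\setminus W_D=D\setminus W\neq\emptyset$. The sets $D\setminus W$ are disjoint subsets of $V(G)\setminus W$. By induction on $|V(G)\setminus W_0|$, the procedure therefore makes at most $1+|V(G)\setminus W|\leq|V(G)\setminus W_0|$ calls, one per node. This gives the running time.

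Every vertex and every edge of $G$ lies in $\chi(r)$ or in some $G_D$. Distinct graphs $G_D$ intersect only inside $\chi(r)$, and $V(G_D)\cap\chi(r)=W_D\subseteq\alpha(r_D)$. So we obtain a tree decomposition with $\chi(r)\cap\chi(r_D)=W_D$. This set avoids $\beta(r_D)$, and it meets $\beta(r)$ only within $N(D)\cap B$, which has at most one vertex. Hence the decomposition is bipartite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(b)]
Run the algorithm of Corollary~\ref{cor-approx} for $k=0,1,2,\ldots$ until it outputs a decomposition, which happens for some $k\leq\btw(G)$. Then apply part~(a).
\end{proof}

\section{Further research}\label{sec-further}

Under the Strong Exponential Time Hypothesis, the bases $2$, $3$, and $2$ in Theorem~\ref{thm-main}(a) for \textsc{Independent Set}, \textsc{Odd Cycle Transversal}, and \textsc{Maximum Cut} cannot be lowered, already for ordinary tree decompositions~\cite{LMS}. The bases in part~(b) are much larger because of the factor $45$, which we did not try to optimize. How small can this factor be made in single-exponential time?

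Our dynamic programming needs each term to fit in a bag. It therefore does not apply to \textsc{$H$-Subgraph-Cover} when $H$ is neither bipartite nor complete, a case left open in~\cite{JMST}. Is there a labeling formulation of that problem, for instance for $H=C_5$, that remains tractable on a single bag?

\end{document}
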